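# Infinitely many re-entrant localisation transitions in all bands of the off-diagonal Aubry-André-Fibonacci chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the chain whose hopping terms follow the interpolating Aubry-André-Fibonacci modulation, with amplitude $\lambda$ and steepness $\beta$. Numerical work has found several re-entrant localisation transitions in its two molecular bands and no localisation in its atomic band. We prove that, for every $0<|\lambda|<1$, almost every state in all three bands alternates infinitely often between a localised and an extended phase as $\beta$ grows. At large $\beta$, every part of the spectrum contains both phases. Asymptotically at least half of the states are localised, on a length of order $\beta/\ln\beta$, and a positive fraction is extended. We also locate infinitely many intervals of $\beta$ in which the ground state is localised. The mechanism is that smoothed phason flips act as barriers, whose logarithmic height fluctuates like a random walk under renormalisation.

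## I. Introduction

Random disorder of any strength localises a quantum particle on a line [1]. Quasiperiodic modulation allows more varied behaviour. The Aubry-André chain has a transition at finite modulation strength [2], whereas the Fibonacci chain is critical at every strength [3].

The interpolating Aubry-André-Fibonacci (IAAF) model joins the two through a steepness parameter $\beta$ [4]. For on-site modulation, Goblot *et al.* observed a cascade of localisation and delocalisation transitions along this path [5]. Tabanelli, Castelnovo and Štrkalj studied modulated hopping, using exact diagonalisation and strong-coupling renormalisation [6]. They found several re-entrant transitions in the outer (molecular) bands, and concluded that the central (atomic) band never localises.

Analytical work on such transitions relies on Avila's global theory [7]. It has been applied to a mosaic IAAF chain at small $\beta$ [8] and to dimer chains [9,10]. In particular, Yildiz and Tanatar proved one localised–extended–localised sequence for weakly coupled dimers [10]. Potentials with arbitrarily many mobility edges were constructed in Ref. [7]. For the IAAF chain, we know of no proof of even one re-entrance.

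Here we prove that the cascade in the off-diagonal chain is infinite for almost every state, at every coupling $0<|\lambda|<1$. This includes the atomic band, which therefore does localise. We use the known dynamics of the Fibonacci trace map, the complex phase shift of Sorets and Spencer [11], and the same consequence of Avila's theory as Ref. [10]. The new step is to reduce the effect of finite $\beta$ to a barrier height and to determine its statistics.

Section II defines the model and collects the known results we need. Section III states our theorems and derives them from four propositions. Section IV discusses what remains open, and the Appendices contain the remaining proofs.

## II. Model

We consider the infinite chain

$$(H\psi)_j=t_j\psi_{j+1}+t_{j-1}\psi_{j-1},\qquad t_j=t\big(\xi+(j+\tfrac32)b\big),\tag{1}$$

$$t(\theta)=1+\lambda\,\frac{\tanh[\beta(\cos2\pi\theta-\cos\pi b)]}{\tanh\beta},\qquad b=\frac{\sqrt5-1}{2}.\tag{2}$$

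We call $\xi+jb \bmod 1$ the *phase* of site $j$. As $\beta\to\infty$, $t$ tends to the step function $t_\infty$, equal to $u=1+\lambda$ for $|\theta|<b/2$ and to $v=1-\lambda$ elsewhere. The steps have inverse width $\kappa=2\pi\beta\sin\pi b$. We set $\rho=v/u$ and $J=\rho+1/\rho$.

Throughout, $0<|\lambda|<1$ is fixed and $\beta$ is large. Positive constants $c,C$ may depend on $\lambda$ and other fixed parameters, but not on $\beta$ or the renormalisation level. We write $f\asymp g$ for $cg\le f\le Cg$.

### A. Localised and extended states

Let $N_\beta(E)$ be the integrated density of states. We follow a state at fixed *filling* $\nu\in(0,1)$, that is, at the spectral energy $E_\beta(\nu)=\min\{E:N_\beta(E)\ge\nu\}$.

The vector $(\psi_j,t_{j-1}\psi_{j-1})$ is propagated by $T(t_j)$, where

$$T(t)=\begin{pmatrix}E/t&-1/t\\ t&0\end{pmatrix}.\tag{3}$$

Let $\gamma_\beta(E,y)\ge0$ be the Lyapunov exponent of these matrices after the shift $\xi\to\xi+iy/\kappa$. We always take $|y|\le1/2$. The argument of the hyperbolic tangent then has imaginary part below $\pi/4$ in modulus, so $t$ is analytic and bounded away from zero. Moreover,

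$$|t(\theta+iy/\kappa)-t_\infty(\theta)|+\kappa^{-1}|t'(\theta+iy/\kappa)|\le Ce^{-c\kappa\,\mathrm{dist}(\theta,\pm b/2)}.\tag{4}$$

As in Ref. [10], a state is *localised* if $\gamma_\beta(E)\equiv\gamma_\beta(E,0)>0$, and its localisation length is $1/\gamma_\beta(E)$. It is *extended* (subcritical) if $\gamma_\beta(E,y)=0$ for all small $y$. Critical states belong to neither class.

Avila's theory [7] shows that $\gamma_\beta(E,y)$ is even, convex and piecewise linear in $y$, with slopes in $(2\pi/\kappa)\mathbb Z$. If it is positive and constant near $y=0$, then $E$ lies outside the spectrum. Hence

$$E\text{ in the spectrum and }\gamma_\beta(E,\tfrac12)<\pi/\kappa\quad\Longrightarrow\quad E\text{ is extended}.\tag{5}$$

### B. Renormalisation in the Fibonacci limit

The words $\omega_0=v$, $\omega_1=u$, $\omega_{n+2}=\omega_{n+1}\omega_n$ have Fibonacci lengths $F_n\asymp b^{-n}$. Let $x_n(E)$ be the trace of the transfer matrix across $\omega_n$. The points $P_n=(x_n,x_{n+1},x_{n+2})$ evolve under the trace map $\mathcal T$ [3]:

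$$x_{n+3}=x_{n+1}x_{n+2}-x_n,\qquad x_n^2+x_{n+1}^2+x_{n+2}^2-x_nx_{n+1}x_{n+2}=J^2 .\tag{6}$$

The following facts hold for every $J>2$. The bounded two-sided orbits form a locally maximal, topologically mixing hyperbolic Cantor set $\Omega$, with entropy $\ln(1/b)$ [12]. The Fibonacci spectrum $\Sigma$ consists of the energies for which $P_0(E)$ lies on a stable manifold of $\Omega$ [13]. The curve $P_0(E)$ crosses these manifolds transversally, and $dN_\infty$ is, up to normalisation, the projection along them of the measure of maximal entropy [14,15].

Fix a Markov coding of $\Omega$. A *cell of level $n$* is the convex hull of the energies in $\Sigma$ that share their first $n$ symbols. Let $\sigma_n(E)$ be the length of the cell containing $E\in\Sigma$. We call any real energy *$R$-regular to level $n$* if $|P_j(E)|\le R$ for $j\le n$. By Eq. (6), regularity extends over any fixed number of further levels, with a larger $R$.

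Bounded distortion and mixing [16] give constants $R_0$ and $\vartheta<1$ with three standard properties.

1. **(F1)** Cells are nested, and a cell of level $n$ has $dN_\infty$-weight $\asymp b^n$. Also $c^k\le\sigma_{n+k}/\sigma_n\le C\vartheta^k$.
2. **(F2)** If $E\in\Sigma$ and $|E'-E|\le\sigma_n(E)$, then $E'$ is $R_0$-regular to level $n$, and $|P_j(E')-P_j(E)|\le C\vartheta^{n-j}$ for $j\le n$.
3. **(F3)** Every cell of level $n$ contains an $E_0\in\Sigma$ with $|P_j(E_0)-P_j(0)|\le C\vartheta^{j-n}$ for $j\ge n$.

For (F3), one continues the code of the cell by that of the periodic orbit through $P_0(0)=(0,0,-J)$.

## III. Results for the interpolating model

**Theorem 1.** *Let $0<|\lambda|<1$. For Lebesgue-almost every filling $\nu$, there is an increasing sequence of values of $\beta$, tending to infinity, along which the state at filling $\nu$ is alternately localised and extended.*

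**Theorem 2.** *Let $0<|\lambda|<1$. There is $c>0$ such that, for every interval of fillings $W$,*

$$\liminf_{\beta\to\infty}\frac{|\{\nu\in W\text{ localised}\}|}{|W|}\ge\frac12,\qquad \liminf_{\beta\to\infty}\frac{|\{\nu\in W\text{ extended}\}|}{|W|}\ge c.\tag{7}$$

*Moreover, for each fixed $W$ and $\eta>0$ and all large $\beta$, a fraction at least $\frac12-\eta$ of $W$ has $\gamma_\beta\asymp(\ln\beta)/\beta$.*

Applying Eq. (7) to many disjoint intervals shows that the number of mobility edges diverges as $\beta\to\infty$.

### A. Localisation mechanism

The two bonds preceding a site of phase $\xi$ are $t_-=t(\xi-b/2)$ and $t_+=t(\xi+b/2)$. In the Fibonacci chain they exchange values when $\xi$ crosses zero, which is a phason flip. At finite $\beta$ the exchange is gradual.

Set $\mu=E/(u^2+v^2)$, $U=\left(\begin{smallmatrix}1&\mu\\0&1\end{smallmatrix}\right)$ and $\hat T=U^{-1}TU$. Direct multiplication gives

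$$\hat T(t_+)\hat T(t_-)=\begin{pmatrix}1/r&h\\0&r\end{pmatrix}Q,\qquad r=\frac{t_+}{t_-},\qquad h=\mu\,\frac{u^2+v^2-t_+^2-t_-^2}{t_+t_-},\tag{8}$$

where $Q=\left(\begin{smallmatrix}\mu&-1\\1&0\end{smallmatrix}\right)\left(\begin{smallmatrix}E&-1\\1&0\end{smallmatrix}\right)U$ does not depend on $t_\pm$. For $|\xi|\le b^3$, the Fibonacci values are $h=0$ and $r_\infty=\rho^{\operatorname{sign}\xi}$. The true product therefore equals the Fibonacci product multiplied on the left by

$$D(\xi)=\begin{pmatrix}w&g\\0&1/w\end{pmatrix},\qquad w=r_\infty/r,\qquad g=h/r_\infty.\tag{9}$$

Let $x=\kappa\xi+iy$ with $|x|\le(\ln\beta)^2$. Expanding the cosine gives $t_\mp=1\pm\lambda\tanh x+O(\beta^{-1/2}e^{-2\kappa|\xi|})$, so

$$w=1+O(e^{-2\kappa|\xi|}),\qquad g=\frac{2\lambda^2\mu}{r_\infty}\,\frac{1+O(\beta^{-1/2})}{\cosh^2x-\lambda^2\sinh^2x}.\tag{10}$$

The entry $g$ acts as a barrier. To follow it under renormalisation, let $M_0=\hat T(v)$, $M_1=\hat T(u)$ and $M_{n+2}=M_nM_{n+1}$. It is classical that this recursion preserves the commutator up to inversion. In our basis, Eq. (8) and induction give

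$$M_{n+1}M_n=K^{(-1)^n}M_nM_{n+1},\qquad K=\operatorname{diag}(\rho^2,\rho^{-2}).\tag{11}$$

Write $p_n=M_n^{12}$ and $q_n=M_n^{21}$, and define

$$s_n(E)=\frac14\ln\frac{q_n^2+q_{n+1}^2}{p_n^2+p_{n+1}^2}.\tag{12}$$

By *frame $n$* we mean the diagonal change of basis that multiplies upper-right entries by $e^{s_n}$ and lower-left entries by $e^{-s_n}$. It balances the Fibonacci matrices and turns $g$ into $e^{s_n}g$. Thus $s_n$ is the logarithmic barrier height at level $n$.

**Proposition 1** (Appendix A).

*(a) If $|P_n|\le R$, then $M_n$ and $M_{n+1}$ have norm at most $C(R)$ in frame $n$. There is a function $\Phi$, bounded and Lipschitz on bounded sets, such that*

$$s_{n+1}-s_n=(-1)^n\Phi(P_n).\tag{13}$$

*(b) At $E_*=\max\Sigma$, we have $s_n(E_*)\asymp n$ for large $n$.*

*(c) If $\nu$ is uniformly distributed in any set of positive measure, then $s_n(E_\infty(\nu))/\sqrt n$ converges in law to a centred Gaussian of positive variance.*

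By (F2) and Eq. (13), $|s_n(E')-s_n(E)|\le C$ whenever $E\in\Sigma$ and $|E'-E|\le\sigma_n(E)$. We use this repeatedly.

**Proposition 2** (Appendix B). *There are $c_0=c_0(\lambda)>0$ and $\Lambda(R)\ge1$ with the following property. If $E$ is $R$-regular to level $n\ge2$ and*

$$c_0\kappa b^n\ge\Lambda(R)+\max(s_n,0),\tag{14}$$

*then $|N_\beta(E)-N_\infty(E)|\le2/F_n$.*

**Proposition 3** (Appendix C). *Fix $R$ and $0<\delta<1$. Let $E$ be $R$-regular to level $n$, with $|E|\ge1/R$. If $s=s_n(E)$ and $\beta$ are large enough and*

$$(1+\delta)\,b^{n+1}\le s/\kappa\le(1-\delta)\,b^n,\tag{15}$$

*then $\gamma_\beta(E)\asymp s^2/\beta$.*

Let $l=l(\beta)$ be the largest integer with $c_0\kappa b^l\ge\Lambda(R_0)$. Then $F_l\asymp\beta$ and $l\asymp\ln\beta$.

**Proposition 4** (Appendix D). *There are $S,c,C>0$ such that, for large $\beta$, whenever $s_l(E_\infty(\nu))\le-S$, the interval $[\nu-C/\beta,\nu+C/\beta]$ contains an open interval of extended fillings of length $c/\beta$.*

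### B. Re-entrant transitions

*Proof of Theorem 2.* By Proposition 1(c), the fraction of $W$ with $s_l\le-S$ tends to $1/2$. This set contains at least $c'\beta|W|$ points whose neighbourhoods in Proposition 4 are disjoint and lie in $W$. The second bound in Eq. (7) follows.

For the first bound, write $s=s_l(E_\infty(\nu))$ and impose three conditions:

- $a\le s/\sqrt l\le1/a$;
- $|\nu-\frac12|\ge a$;
- Eq. (15) holds for this $s$ and some $n$, with $2\delta$ in place of $\delta$.

For fixed $a$, the last condition excludes boundedly many intervals of $s/\sqrt l$, of total length $O(\delta)$. By Proposition 1(c), we can choose $a$ and then $\delta$ so that the conditions hold on a fraction at least $(1-\eta)/2$ of $W$ for all large $\beta$.

Let $n_0$ be the largest integer with $c_0\kappa b^{n_0}\ge3\sqrt l/a$. Then $l-n_0=O(\ln l)$ and $n-n_0=O(1)$. Discard the fillings within $3/F_{n_0}$ of the filling of an endpoint of any cell of level $n_0-k$. By (F1), they have measure $O(b^k)$, which is below $\eta|W|/2$ for a suitable fixed $k$.

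For a remaining $\nu$, let $[E_-,E_+]$ be the cell of that level containing $E_\infty(\nu)$. At its endpoints $s_{n_0}=s+O(\ln l)$, so Proposition 2 gives $N_\beta(E_-)<\nu<N_\beta(E_+)$. Hence $E_\beta(\nu)$ lies in the same cell. It is therefore $R$-regular to level $n$, with $R$ independent of $\beta$, and $s_n(E_\beta(\nu))=s(1+o(1))$. It also stays away from zero, because $N_\infty$ is continuous and $N_\infty(0)=1/2$. Proposition 3 gives $\gamma_\beta\asymp l/\beta$. Since $\eta$ is arbitrary, the theorem follows. ∎

*Proof of Theorem 1.* Fix a large integer $\beta_0$. Let $X$ be the set of fillings that are not localised at any integer $\beta>\beta_0$. Theorem 2 gives $|X\cap W|\le|W|/2$ for every interval $W$, so $|X|=0$ by Lebesgue's density theorem.

Let $X'$ be the complement of the union, over $\beta>\beta_0$, of all open intervals of extended fillings. For almost every $\nu$ we have $\inf_ns_n(E_\infty(\nu))=-\infty$. Otherwise $s_n$ would be uniformly bounded below on a set of positive measure, contradicting Proposition 1(c). Every large integer equals $l(\beta)$ for some $\beta$, so Proposition 4 applies to such a $\nu$ at arbitrarily large $\beta$. Then $\nu$ is not a density point of $X'$, and $|X'|=0$.

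Thus almost every filling is localised at some $\beta>\beta_0$ and extended at another. Intersecting over $\beta_0$ completes the proof. ∎

### C. Properties of the ground state

At the edge of the spectrum, $s_n$ drifts upwards. Define

$$\beta_n=\frac{s_n(E_*)\,b^{-n}}{2\pi\sin\pi b}.\tag{16}$$

Proposition 1 gives $\beta_n\asymp nb^{-n}$ and $\beta_{n+1}/\beta_n\to1/b$.

**Theorem 3** (Appendix E). *Fix $0<|\lambda|<1$ and a small $\delta>0$. For all large $n$, the ground state is localised throughout $(1+\delta)\beta_n\le\beta\le(1-\delta)\beta_{n+1}$, with localisation length $\asymp\beta/(\ln\beta)^2$.*

The ground state is therefore localised for a set of $\beta$ of logarithmic density one, however weak the modulation.

### D. States in the middle of the spectrum

The atomic band occupies the fillings $b^2<\nu<b$. Appendix D shows that the $E=0$ state is extended at every large $\beta$, in agreement with Ref. [6]. Theorems 1 and 2 show that this conclusion does not carry over to the band as a whole.

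Equation (13) suggests a heuristic reason why localisation was not seen there. An atomic renormalisation step advances $n$ by three and reverses the sign of later increments. The molecular steps that raise the barriers in the outer bands therefore begin by lowering them in the atomic band. Localisation would then appear only at deeper levels, plausibly beyond the chains of about $10^3$ sites used to survey that band.

## IV. Discussion and conclusions

Increasing $\beta$ probes the Fibonacci chain at level $l\asymp\ln\beta$. For almost every state, the barrier height $s_l$ is unbounded in both directions. High barriers produce localisation, and low barriers produce windows of extended states. This yields an infinite cascade in every band and at every coupling $0<|\lambda|<1$.

The results have definite limits. They are asymptotic, and we have not estimated the value of $\beta$ at which they set in. Localisation here means a positive Lyapunov exponent, and we make no claim about completeness of eigenfunctions. We have not determined whether the localised fraction tends to exactly one half. Finally, Theorem 1 does not cover the ground state, and we have not decided whether it delocalises in the narrow intervals around $\beta_n$ omitted from Theorem 3.

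## Appendix A: Statistics of the barrier height

### 1. Increments

Let $\mathbf p=(p_n,p_{n+1})^T$ and $\mathbf q=(q_n,q_{n+1})^T$. Neither vanishes, since two triangular matrices of the same kind cannot have commutator $K^{\pm1}$.

By Eq. (11), $K^{(-1)^n}M_n$ is conjugate to $M_n$. Equating traces gives $M_n^{22}=\rho^{2(-1)^n}M_n^{11}$. The diagonal entries are thus positive multiples of $x_n$, and

$$p_nq_n=x_n^2/J^2-1.\tag{A1}$$

The diagonal entries of $M_{n+2}=M_nM_{n+1}$ similarly determine $p_nq_{n+1}$ and $p_{n+1}q_n$. Hence $\Pi=\mathbf p\mathbf q^T$ is a polynomial function of $P_n$, depending only on the parity of $n$.

In frame $n$ both vectors have length $\|\Pi\|^{1/2}$, which bounds $M_n$ and $M_{n+1}$. Also $\|\Pi\|\ge c(R)$, since otherwise both matrices would be nearly diagonal and would nearly commute. The pair in frame $n$ is therefore a continuous function of $P_n$, up to conjugation by $\operatorname{diag}(1,-1)$.

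The vectors at the next level are $\Gamma\mathbf p$ and $\Gamma'\mathbf q$, where $\Gamma,\Gamma'$ are polynomial in $P_n$. In the Hilbert-Schmidt norm,

$$s_{n+1}-s_n=\tfrac12\ln\big(\|\Pi\Gamma'^T\|/\|\Gamma\Pi\|\big).$$

Both norms are bounded above. Their product equals the product of $\|\Pi\|$ at levels $n$ and $n+1$, so both are also bounded below. The increment is thus bounded and Lipschitz. Exchanging the two basis vectors preserves traces, inverts $K$ and reverses the sign of $s_n$. This gives the alternation in Eq. (13) and proves (a).

### 2. The edge of the spectrum

Let $E\ge E_*$. The lower-left entry of the transfer matrix across any piece of the Fibonacci chain is a positive multiple of a Dirichlet determinant $\det(E-H)$, so it is positive.

The cube $\omega_3^3$ occupies letters 6 to 14 of the Fibonacci word. By substitution, $\omega_n^3$ occurs for all $n\ge3$. The lower-left entries of $M_n,M_n^2,M_n^3$ are $q_n$, $x_nq_n$ and $(x_n^2-1)q_n$. Therefore

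$$q_n>0,\qquad x_n>1\qquad(n\ge3,\ E\ge E_*).\tag{A2}$$

The Cayley-Hamilton theorem gives $M_{n+3}=x_{n+2}M_{n+1}-M_n^{-1}$, so $q_{n+3}\ge q_{n+1}+q_n$. Hence $q_n$ grows at least exponentially. Since $s_n=\ln|\mathbf q|+O(1)$ on $\Sigma$ and the increments are bounded, (b) follows.

### 3. Central limit theorem

For $E\in\Sigma$, the orbit $P_n(E)$ approaches an orbit in $\Omega$ exponentially fast. Up to a bounded error, $s_{2n}$ is therefore a Birkhoff sum of $\Phi-\Phi\circ\mathcal T$ under $\mathcal T^2$. This function has mean zero for the measure of maximal entropy, which is $\mathcal T$-invariant.

Hölder functions on a mixing hyperbolic set satisfy the central limit theorem for that measure, and for every probability measure absolutely continuous with respect to it. The variance vanishes only if the sums are uniformly bounded [17]. Part (b) excludes this. Projection along stable manifolds proves (c). ∎

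## Appendix B: Renormalisation at finite $\beta$

### 1. Block decomposition

Let $I_n$ be the interval between $0$ and $(-b)^n$. Moving back by $F_n$ sites adds $(-b)^{n+1}$ to the phase and maps $I_{n+2}\subset I_n$ into $I_{n+1}$. By induction, the Fibonacci product over the $F_n$ bonds preceding a site of phase $\xi\in I_n$ is $M_n$.

The visits to $\mathcal I_n=I_{n+1}\cup I_{n+2}$, an interval of length $b^n$, cut the chain into *blocks of level $n$*. A block ending in $I_{n+2}$ has $F_n$ bonds, and one ending in $I_{n+1}$ has $F_{n+1}$.

Write the true product over the $F_n$ bonds preceding $\xi\in I_n$ as $D(\xi)A_n(\xi)$. Then $A_2=M_2$, $A_3=M_3+O(e^{-c\kappa})$, and

$$A_{n+2}(\xi)=A_n(\xi)D(\xi')A_{n+1}(\xi'),\qquad \xi'=\xi+(-b)^{n+1},\qquad|\xi'|\ge b^{n+3}.\tag{B1}$$

Let $a_j$ be the supremum of $\|A_j-M_j\|$ and $\|A_{j+1}-M_{j+1}\|$ in frame $j$, and put $s^+=\max(s,0)$. Equations (4) and (B1) and Proposition 1(a) give

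$$a_{j+1}\le Ca_j+C\exp(s_j^+-c_0\kappa b^j),$$

as long as $a_j$ and the exponential are at most one. Here $c_0$ comes from Eq. (4) and does not depend on $R$. Since $s_j^+\le s_n^++C(n-j)$, iteration yields

$$a_n\le e^{s_n^+}\sum_{k\ge0}C^{k+1}e^{-c_0\kappa b^{n-k}}\le C'\exp(s_n^+-c_0\kappa b^n).\tag{B2}$$

The same sum bounds all earlier terms. Under Eq. (14), with $\Lambda$ large, the iteration is therefore justified and $a_n$ is small.

### 2. Counting states

Take $y=0$ and interpolate the hopping as $(1-\tau)t_\infty+\tau t$, with $0\le\tau\le1$. Equation (B2) holds uniformly in $\tau$. By oscillation theory [18], $\pi(1-N)$ is the mean rotation per site of a solution vector. A constant orientation-preserving change of basis does not affect it.

Along the interpolation, each $A_j$ stays close to $M_j$. Each $D$ is triangular with positive diagonal, so it turns any vector by less than $\pi$. The lifted angle map of a block thus changes by less than $2\pi$. These maps are increasing and commute with translation by $\pi$, so the rotation over $m$ blocks changes by at most $2\pi m$. Each block has at least $F_n$ bonds, which proves Proposition 2. ∎

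## Appendix C: Localisation by high barriers

We work in frame $n$, so that $g$ now includes the factor $e^s$. The symbol $o(1)$ refers to $s,\beta\to\infty$.

Use blocks of level $n-k$, with $k\ge3$ fixed so that the error in Eq. (B2) is $O(e^{-2s})$. Since $s\le Cn\le C'\ln\beta$, Eq. (10) holds at all block ends. The blocks have norm at most $Ce^s$ and density at most $Cs/\kappa$. Hence

$$\gamma_\beta(E,y)\le C_1s^2/\kappa.\tag{C1}$$

We obtain a matching lower bound at a small $y$ chosen to avoid cancellations, and return to $y=0$ by convexity, as in Ref. [11].

### 1. Barriers and clusters

Rescale the phase as $z=2\kappa\xi/s$, so that $|g|\asymp e^{s(1-|z|)}$, and set $d_j=2\kappa b^{n+j}/s$. A displacement by $F_{n+j-1}$ sites changes $z$ by $\pm d_j$, with signs alternating in $j$. A nonzero displacement by fewer than $F_{n+j}$ sites changes it by at least $d_j$. Equation (15) gives

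$$d_1\le2-\delta,\qquad d_0=d_1+d_2\ge2+\delta .$$

Put $\epsilon=\delta/10$, and call a site a *barrier* if $|z|\le1-\epsilon$. By the three-gap theorem [19], consecutive barriers are $F_n$, $F_{n+1}$ or $F_{n+2}$ sites apart. We call the stretch between them a *cluster* of type 1, 2 or 3, respectively. Each cluster contains boundedly many blocks. Let $Y_m$ be the transfer matrix from barrier $m$ to barrier $m+1$, without its final factor $D$.

Consider any stretch of $F_j$ bonds ending near phase zero, with no intermediate phase between zero and its final phase. Sliding the final phase towards zero does not change its Fibonacci word. Its Fibonacci matrix is therefore $M_j$ or $K^{\pm1}M_j$, according to the side on which it ends. This applies to every cluster.

Call type $j$ *resonant* if $|q_{n+j-1}|$, in frame $n$, is below a small fixed threshold. The diagonal entries of its Fibonacci matrix then have modulus $\asymp1$. At most one type is resonant: any two of $M_n,M_{n+1},M_{n+2}$ determine the third, and if all were nearly upper triangular, Eq. (11) would fail.

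At barrier $m$, factorise

$$D=L\Big(\frac1{w_mg_m}\Big)Z_m\,L\Big(\frac{w_m}{g_m}\Big),\qquad L(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix},\qquad Z_m=\begin{pmatrix}0&g_m\\-1/g_m&0\end{pmatrix}.$$

The transfer matrix becomes a product of factors $\tilde Y_mZ_m$, where $\tilde Y_m=L(w_{m+1}/g_{m+1})\,Y_m\,L(1/(w_mg_m))$. With $\ell_m=\max(|g_m|^{-1},|g_{m+1}|^{-1})\le Ce^{-\epsilon s}$, the lower-left entry of $\tilde Y_m$ is

$$f_m=Y_m^{21}+\frac{w_{m+1}}{g_{m+1}}Y_m^{11}+\frac{Y_m^{22}}{w_mg_m}+O(\ell_m^2\|Y_m\|).\tag{C2}$$

### 2. Absence of cancellations

We shall approximate $f_m$ by a trinomial $\alpha_0+\alpha_+X+\alpha_-/X$, where $X=e^{2\kappa\xi_m+2iy}$ and $\xi_m$ is the phase of barrier $m$. For given $E$ and $\beta$, its coefficients depend only on the cluster type and the signs of the two barrier phases. Only boundedly many trinomials occur.

Fix a small $y_0>0$. We can choose $y\in[y_0,2y_0]$ so that the ray $\arg X=2y$ makes an angle at least $cy_0$ with every nonzero root of every trinomial. Factorising them gives

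$$|\alpha_0+\alpha_+X+\alpha_-/X|\ge c\,\big(|\alpha_0|+|\alpha_+X|+|\alpha_-/X|\big).\tag{C3}$$

*Types 1 and 2.* Every interior site is fewer than $F_n$ sites from one of the two ends. It therefore has $|z|\ge d_0-\max(|z_m|,|z_{m+1}|)$, so each interior factor $D$ is within $Ce^{-\delta s}\ell_m$ of the identity. Thus $Y_m$ equals its Fibonacci counterpart up to $o(\ell_m)$, and $\|\tilde Y_m\|\le C$. For a non-resonant type, $|f_m|\ge c$.

For a resonant type, insert Eq. (10) into Eq. (C2). Each barrier contributes a multiple of $X^{\pm1}$, with error $O(e^{-s}+\beta^{-1/2}\ell_m)$. This error is $o(\ell_m)$, because $\ell_m\ge ce^{-s+sd_2/2}$. If the barrier phases have opposite signs, they contribute different powers of $X$. If they have the same sign, one contribution exceeds the other by a factor at least $ce^{sd_2}$. In both cases Eq. (C3) gives $|f_m|\ge c\ell_m$.

*Type 3.* Up to reflection, the interior sites at distances $F_n$ and $F_{n+1}$ from barrier $m$ have

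$$z'=z_m+d_1>1-\epsilon,\qquad z''=z_m-d_2<-(1-\epsilon).$$

Let $\bar z=\min(|z'|,|z''|)\le d_0/2$ and $G=e^{s(1-\bar z)}\le e^{\epsilon s}$. The other contributions are small for three reasons.

- The more distant of these two sites has $|g|\le Ce^{s(1-d_0/2)}\le Ce^{-\delta s/2}$.
- The phases of barrier $m$ and the interior sites are $d_2$-separated, and $d_1<2d_2$. All remaining interior sites therefore have $|z|\ge\bar z+d_2$.
- We have $\max(|z_m|,|z_{m+1}|)=d_1-\bar z$, so $\ell_m\le CGe^{-\delta s}$.

It follows that $\|\tilde Y_m\|\le Ce^{\epsilon s}$ and

$$f_m=\alpha_0+\alpha' g(z')+\alpha''g(z'')+O(Ge^{-\delta s/2}).$$

Each of $\alpha',\alpha''$ is the product of the lower-left Fibonacci entries of the two stretches into which the site divides the cluster. The sliding argument applies to these stretches too. Thus $|\alpha_0|\asymp|q_{n+2}|$ and $|\alpha'|,|\alpha''|\asymp|q_nq_{n+1}|$.

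By Eq. (10), $g(z')$ and $g(z'')$ are multiples of opposite powers of $X$, up to relative errors $o(1)$. If type 3 is non-resonant, Eq. (C3) gives $|f_m|\ge c$. If it is resonant, then $|q_nq_{n+1}|\ge c$ and $|f_m|\ge cG$.

### 3. Growth of the product

Let $g$ belong to either barrier of cluster $m$. The preceding bounds give $|gf_m|/\|\tilde Y_m\|\ge ce^{\epsilon s}$, except for resonant clusters of type 1 or 2. For those, the ratio is at least $c|g|\ell_m\ge c$.

If both clusters at a barrier are of this exceptional kind, they have the same type $j$. The neighbouring barriers then sit at $z_m\pm d_j$. One of them has $|z|=|z_m|+d_j$, and the ratio on that side is at least $ce^{sd_j}$. In every case,

$$\Theta_m=\frac{|g_m|^2|f_{m-1}f_m|}{\|\tilde Y_{m-1}\|\|\tilde Y_m\|}\ge ce^{\epsilon s}\ge8 .$$

Suppose a vector $\chi$ satisfies $|\chi|\le4\|\tilde Y_{m-1}\||\chi_2/f_{m-1}|$, and put $\chi'=\tilde Y_mZ_m\chi$. Then

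$$|\chi_2'|=|f_mg_m\chi_2-\tilde Y_m^{22}\chi_1/g_m|\ge\tfrac12|f_mg_m\chi_2|,\qquad|\chi'|\le2\|\tilde Y_m\||g_m\chi_2|.$$

Hence $\chi'$ satisfies the same condition at the next barrier, and we can iterate. Up to boundary factors, $\prod|f_mg_m|\ge\prod\Theta_m^{1/2}$. Barriers have density $(1-\epsilon)s/\kappa$, so $\gamma_\beta(E,y)\ge\epsilon s^2/(4\kappa)$ for large $s$.

Convexity and Eq. (C1) now give

$$\gamma_\beta(E,0)\ge\gamma_\beta(E,y)-2y\,\gamma_\beta(E,\tfrac12)\ge(\epsilon/4-4y_0C_1)\,s^2/\kappa .$$

The constant $C_1$ does not depend on $y_0$. Taking $y_0$ small proves Proposition 3. ∎

## Appendix D: Extended states at low barriers

### 1. Comparison with $E=0$

We first show the following.

**Lemma.** *For every $\delta>0$ there is $\eta>0$ with the following property for large $\beta$. If $E$ is $R_0$-regular to level $l$, $e^{s_l(E)}\le\eta$ and $|P_l(E)-P_l(0)|\le\eta$, then $\gamma_\beta(E,y)\le\delta/\kappa$ for all $|y|\le1/2$.*

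*Proof.* Take $F_m$ odd. At $E=0$, the product over $2F_m$ bonds is diagonal. The logarithms of the moduli of its diagonal entries are

$$\pm\sum_{j=0}^{F_m-1}(-1)^j\big(\ln|t_j|-\ln|t_{j+F_m}|\big).$$

As in Denjoy's classical argument, the arcs joining the phases of $j$ and $j+F_m$ are disjoint. The sum is thus bounded by the total variation of $\ln|t|$, which is at most a constant $V$ by Eq. (4). The product has norm at most $e^V$ in every frame. In particular, $\gamma_\beta(0,y)=0$.

Next compare the blocks of level $l$ at $E$ and at $0$, each in its own frame. At $E=0$, $D$ is diagonal, so Eq. (B2) holds without $s_n^+$. Fix $k$ and let $\eta\to0$. Since $\mathcal T$ is invertible, $P_j(E)\to P_j(0)$ for $l-k\le j\le l$. By Appendix A, the Fibonacci pairs at these levels agree in the limit, up to conjugation by $\operatorname{diag}(1,-1)$. So do the changes of frame. The off-diagonal entry of $D$ tends to zero, and its diagonal does not depend on $E$.

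At level $l-k$, the errors in Eq. (B2) are at most $Ce^{-b^{-k}}$. Each subsequent step of Eq. (B1) has bounded factors and amplifies differences by at most $C$. The two sets of blocks therefore differ by at most $C^{k+1}e^{-b^{-k}}+o(1)$. This is arbitrarily small if we take $k$ large and then $\eta$ small.

Now take $m>l$, with $F_m$ odd and $m-l$ bounded. A stretch of $2F_m$ bonds that starts and ends in $\mathcal I_l$ contains boundedly many blocks. For small $\eta$, its transfer matrix at $E$ has norm at most $2e^V$.

Traverse the chain using such a stretch whenever possible, and a single block otherwise. Single blocks are needed only at phases within $2b^{m+1}$ of an end of $\mathcal I_l$. Consequently,

$$\gamma_\beta(E,y)\le\frac{V+\ln2}{2F_m}+Cb^{m+1}\le\frac{C'b^{m-l}}{\kappa}.$$

Choosing $m-l$ large, and then $\eta$ small, proves the lemma. ∎

### 2. Weight of the extended states

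It remains to show that these energies carry enough states. We choose integers $k_0,k_1,k_2,k_3$ and then $S$, in that order, each sufficiently large.

Suppose $s_l(E_\infty(\nu))\le-S$. In the cell of level $l-k_3$ containing $E_\infty(\nu)$, take $E_0$ from (F3). Write $\sigma_j=\sigma_j(E_0)$ and $B_j=[E_0-\sigma_{l+j},E_0+\sigma_{l+j}]$. For $j\ge0$ and $E\in B_j$,

$$s_l(E)\le-S+Ck_3,\qquad|P_l(E)-P_l(0)|\le C(\vartheta^j+\vartheta^{k_3}).$$

The first bound also holds at every point of $\Sigma$ in the cell.

Choose $k_0$ so that cells of level $l-k_0$ have $dN_\infty$-weight at least $5/F_l$. Apply Proposition 2 at the ends of the one containing $E_0$. It shows that $B_{-k_0}$ has $dN_\beta$-weight at least $1/F_l$.

Choose $k_1$ so that the lemma applies on $B_{k_1}$ with $\delta=1$. By Eq. (5), every spectral energy in $B_{k_1}$ is extended. Denote its $dN_\beta$-weight by $\mathcal N$.

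Put $\Delta=\sigma_{l+k_1}/2$, and require $\sigma_{l+k_2}\le\Delta/2$. Let $\langle\cdot\rangle$ be the uniform average over $E\in B_{k_2}$. The Thouless formula [18], $\gamma_\beta(E)=\int\ln|E-E'|\,dN_\beta(E')-\int\ln t$, gives

$$\Big\langle\gamma_\beta(E)-\frac{\gamma_\beta(E+\Delta)+\gamma_\beta(E-\Delta)}2\Big\rangle=\int\mathcal G\,dN_\beta,\qquad\mathcal G(E')=-\frac12\Big\langle\ln\Big|1-\frac{\Delta^2}{(E-E')^2}\Big|\Big\rangle .$$

Outside $B_{k_1}$, the function $\mathcal G$ is positive. On $B_{-k_0}\setminus B_{k_1}$, (F1) gives $\mathcal G\ge\Delta^2/(8\sigma_{l-k_0}^2)\ge c_1$, with $c_1$ depending only on $k_0,k_1$. Everywhere $\mathcal G\ge-C_2$, with $C_2$ depending also on $k_2$.

The left side is at most $\langle\gamma_\beta\rangle$. Since $F_l\asymp\kappa$, the lemma lets us choose $k_2,k_3,S$ so that this is at most $c_1/(2F_l)$. Hence

$$c_1(1/F_l-\mathcal N)-C_2\mathcal N\le c_1/(2F_l),$$

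and $\mathcal N\ge c/\beta$. The fillings interior to $N_\beta(B_{k_1})$ are extended. This interval has length $\mathcal N$ and contains $N_\beta(E_0)$, which is within $C/\beta$ of $\nu$ by (F1) and Proposition 2. Proposition 4 follows. ∎

## Appendix E: Ground-state energy

The map $\psi_j\to(-1)^j\psi_j$ reverses the energy, so we may study the top of the spectrum. Let $n$ and $\beta$ be as in Theorem 3, and put $s=s_n(E_*)$. Choose $n_0=n-O(1)$, with $n_0\le n$, such that $c_0\kappa b^{n_0}\ge3s$.

Let $[E_-,E_*]$ be the top cell of level $n_0-k$, and set $E_+=2E_*-E_-$. For fixed $k$, all energies in $[E_-,E_+]$ are $R$-regular to level $n$, and both $s_{n_0}$ and $s_n$ equal $s+O(1)$ there. For large $n$, they satisfy Eq. (14) at level $n_0$, and Eq. (15) with $\delta/2$ in place of $\delta$. By Proposition 3, it suffices to show that the top of the spectrum lies in $[E_-,E_+]$.

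For large fixed $k$, Proposition 2 gives $N_\beta(E_-)\le1-cb^{n_0-k}+2/F_{n_0}<1$. This is the lower bound.

For the upper bound, take $j=n_0$ or $n_0+1$. The zeros of $x_j$ are the eigenvalues of the ring $\omega_j$ with a twisted boundary condition. They are real, and by Eq. (A2) they lie below $E_*$. The Fibonacci chain is a concatenation of copies of $\omega_j$ and its prefix $\omega_{j-1}$. Cutting a bond is a perturbation of rank two, so by interlacing at least

$$F_{j-1}\big(1-N_\infty(E_-)\big)-C\ge cb^{-k}-C$$

of these zeros exceed $E_-$. Each contributes a factor at least two to $x_j(E_+)/x_j(E_*)$, and the others contribute at least one. Thus $x_j(E_+)\ge2J$ for large $k$.

By Eqs. (A1) and (A2), all entries of $M_{n_0}$ and $M_{n_0+1}$ at $E_+$ are then positive and bounded below in frame $n_0$. By Eq. (B2), the same holds for the matrices $A_j$ along the interpolation of Appendix B. At block ends, $g=0$ for $\tau=0$ and $g>0$ for $\tau=1$, by Eq. (10). Convexity of $t_+^2+t_-^2$ in $\tau$ gives $g\ge0$ in between.

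Every block therefore has determinant one and entries bounded below by a positive constant. Such products are uniformly hyperbolic, so $E_+$ is outside the spectrum for every $\tau$. The top of the spectrum is continuous in $\tau$ and starts at $E_*<E_+$, so it remains below $E_+$. Since $s\asymp n\asymp\ln\beta$, Theorem 3 follows. ∎
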